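\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pl}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\h}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Free complements of cup C*-subalgebras]{Unshaded planar algebras and free complements of their cup C*-subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cup element of an unshaded planar algebra is known to generate a maximal abelian subalgebra of the associated II$_1$ factor.
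We prove that it is freely complemented already in the associated C*-algebra, and that the complement is a copy of the whole algebra.
There is also an isomorphism of entire towers which turns the cup into a function of a free semicircular generator.
It is given by Temperley--Lieb diagrams and depends only on the modulus.
\end{abstract}

\maketitle

\section*{Introduction}

Guionnet, Jones and Shlyakhtenko \cite{GJS} built a tower of II$_1$ factors from a subfactor planar algebra, and an orthogonal version of their construction was given in \cite{JSW}.
Brothier \cite{Br} extended it to unshaded planar algebras $\Pl$.
His main theorem says that the first algebra $M_\Pl$ of the tower is a II$_1$ factor in which the cup element $\cup$ generates a maximal abelian subalgebra (MASA) $A$.
For subfactor planar algebras, $A$ was later shown to be maximal amenable \cite{Br2} and to have the absorbing amenability property \cite{BW}.
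The tower $B_0\subset B_1\subset\cdots$ of norm closures was studied by Hartglass and Penneys \cite{HP}.

Building on the isomorphism of the free group factors \cite{OAI}, Shlyakhtenko \cite{Sh26} proved that the C*-algebra of $l\geqslant2$ free semicircular elements does not depend on $l$.
He also proved that the radial MASA of a free group factor, and the MASAs of maximal cyclic subgroups, are freely complemented.
Grabowski and Wirth \cite{GW} obtained free complements for words and for sums of semicircular elements in tracial free products.
These complementation theorems concern von Neumann algebras.
For C*-algebras, triangular transport gives free complements in a perturbative regime \cite{JLS}.

Our purpose is to split off the cup in operator norm, for every modulus and at every level of the tower.
Let $\A\subset B_0$ be the unital C*-algebra generated by $\cup$.
All free products are reduced.

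\begin{theo}\label{main}
Let $\Pl$ be an unshaded planar algebra of modulus $\delta>1$.
\begin{enumerate}
\item Let $B[1]_0\subset B[1]_1\subset\cdots$ be the tower obtained by adjoining a free semicircular $1$-box $S$.
There is a trace-preserving isomorphism of towers of C*-algebras $\Psi:B_k\to B[1]_k$, $k\geqslant0$, which is the identity on each $\Pl_{2k}$ and carries $\A$ onto $C^*(1,S)$.
\item The map $\Psi$ is given by a norm limit of combinations of Temperley--Lieb diagrams, depending only on $\delta$. It therefore commutes with all morphisms of planar algebras.
\item For every $k\geqslant0$ there is a C*-subalgebra $Q_k\subset B_k$, trace-preservingly isomorphic to $B_k$, such that
$$B_k=(\Pl_{2k}\otimes\A)*_{\Pl_{2k}}Q_k.$$
In particular $B_0=\A*Q_0$, and $M_\Pl=A*Q_0''$ with $Q_0''\cong M_\Pl$.
\end{enumerate}
\end{theo}

The basic example is the planar algebra of non commutative polynomials in $l\geqslant2$ variables.
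There $B_0$ is generated by a free semicircular family $X_1,\dots,X_l$, and $\cup=\sum_iX_i^2-l$.
The theorem produces $Y_1,\dots,Y_l\in B_0$, which transform like the $X_i$ under the orthogonal group, such that
$$\varphi(X_1^2+\dots+X_l^2),\ Y_1,\dots,Y_l$$
is a free semicircular family generating $B_0$ as a C*-algebra.
Here $\varphi$ is the increasing function that makes the first element semicircular.
The case $l=1$ shows that $\delta>1$ is needed, since $X_1^2$ does not generate a MASA.

The paper is organized as follows.
In section \ref{sec1} we set up the C*-algebras and show that derivations with rapidly decaying coefficients generate flows.
The flows go back to Voiculescu \cite{V02} and Shlyakhtenko \cite{Sh09}.
We integrate them by a commutator estimate of Nelson type, as is done in \cite{GW}.

In section \ref{sec2} we first rotate the cup onto $S$, and then absorb $S$ while keeping the cup fixed.
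This two-step scheme is the one of \cite{Sh26,GW}.
Absorption by flows that barely move the generators is due to \cite{OAI}, and its formulation in norm to \cite{Sh26}.
We use none of the theorems of these three papers in the proof of Theorem \ref{main}.
Two further ingredients are needed.
The first is an exact solution of the divergence equation among derivations that vanish on the cup (Proposition \ref{solve}).
The second is an absorption argument localized in the spectrum of the cup (Propositions \ref{small} and \ref{approx}).
It needs no free pair of generators, so it works in the Temperley--Lieb algebra for every $\delta>1$.

In the appendix we deduce the free product decomposition of each $B_k$ and return to MASAs.

\section{A C*-algebra associated to an unshaded planar algebra}\label{sec1}

\subsection{Setup}

We fix an unshaded planar algebra $\Pl$ in the sense of \cite[Definition 1.1]{Br}.
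Thus $\Pl$ is spherical, the spaces $\Pl_n$ are finite dimensional Hilbert spaces, $\Pl_0=\mathbb C$, and a closed loop has value $\delta>1$.

A \emph{box} of type $(k,l)$ and degree $n$ consists of a word of length $n$ in the letters $X,S_1,S_2,\dots$ and an element of $\Pl_{k+d+l}$, where $d$ is the number of letters $X$.
We draw $k$ strings on the left, $l$ strings on the right, and the word on top.
A string ends at each letter $X$, and nothing is attached to the other letters.
To \emph{contract} two letters means to join their strings if both are $X$, and to erase them if both are the same $S_i$.
Any other contraction gives $0$.

The product $xy$ of boxes of types $(k,l)$ and $(l,l')$ is obtained as follows.
Join the $l$ side strings, contract the last $j$ letters of $x$ with the first $j$ letters of $y$ in a nested way, and sum over $j\geqslant0$.
The term $j=0$ is denoted by $x\bullet y$, and boxes whose types do not match have product $0$.
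This is the product of \cite{JSW,Br}, with unequal numbers of side strings allowed as in \cite{HP}.

The involution is the reflection.
Let $E(x)$ be the part of degree $0$ of $x$, and let $\Tr(x)$ be the number obtained by closing up $E(x)$; it is $0$ unless $k=l$.
This is a faithful trace.
Different words are orthogonal for $\langle x,y\rangle=\Tr(y^*x)$.
On boxes of type $(0,0)$ we write $\tr$ for $\Tr$.

\begin{lemm}\label{glue}
If $z$ is obtained by gluing two boxes $x,y$ along consecutive boundary points, then $\Vert z\Vert_2\leqslant\Vert x\Vert_2\Vert y\Vert_2$.
\end{lemm}

\begin{proof}
By sphericality, rotations preserve $\Vert\cdot\Vert_2$.
So we may view $z$ as a composition of morphisms, and it suffices to bound the C*-norm of the morphism $x$ by $\Vert x\Vert_2$.
This holds if every nonzero projection $f\in\Pl_{2n}$ has trace at least $1$.
Now $f\otimes\bar f$ has trace $\Tr(f)^2$ and dominates the Jones projection of $f$, which has trace $1$.
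\end{proof}

Hence left multiplication by a box $x$ of degree $n$ satisfies the Haagerup inequality
\begin{equation}\label{haag}
\Vert x\Vert\leqslant(n+1)\Vert x\Vert_2 .
\end{equation}
For $0\leqslant r\leqslant\infty$, let $B[r]$ be the norm closure of the span of all boxes that use only $X$ and the $S_i$ with $i\leqslant r$.
Put $B=B[0]$, and let $G$ be the closed span of the boxes of degree $0$.
Let $1_k\in G$ consist of $k$ horizontal strings, and put $B[r]_k=1_kB[r]1_k$.
Adding a horizontal string at the bottom is an isometric endomorphism $\iota$, and it gives the inclusions $B[r]_k\subset B[r]_{k+1}$.
The tower of \cite{Br} is the weak closure of $(B_k)_k$.

We identify an element $x$ of type $(0,0)$ with the multiplier $\sum_k\iota^k(x)$, which commutes with $G$.
The one-letter boxes $S_i$ are of this type, and we write $S=S_1$.
If $\ell_i$ is the operator that prefixes the letter $S_i$, then
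\begin{equation}\label{fock}
S_i=\ell_i+\ell_i^*,\qquad \ell_i^*x\ell_j=\delta_{ij}E(x)\quad(x\in B).
\end{equation}
So the $S_i$ are semicircular, and they are free from each other and from $B$ over $G$ \cite{Sh99}.
We also write $X$ for the box of type $(0,1)$ made of a single string.
Then
$$h:=XX^*=\cup+\delta .$$

By induction on the degree, each box is uniquely a sum of ordered products of elements $\iota^k(X)$ and $S_i$, followed by an element of $G$.
This identifies our algebra with the one whose product is $\bullet$; compare \cite{JSW}.

\begin{defi}
A $*$-homomorphism $B[r]\to B[r']$ is \emph{planar} if it preserves the trace, fixes $G$ pointwise and commutes with $\iota$.
\end{defi}

A planar homomorphism is isometric and is determined by the images of $X$ and the $S_i$.
Its value at a given element depends continuously on these images.

Let $N$ act by $n+1$ in degree $n$.
A vector $x$ of a given type is \emph{smooth} if $\Vert N^qx\Vert_2<\infty$ for all $q$.
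By \eqref{haag}, smooth vectors belong to $B[\infty]$, and their product is continuous for these norms.
A bounded operator $T$ is \emph{regular} if $t\mapsto e^{itN}Te^{-itN}$ is $C^\infty$ in norm.
Equivalently, the norm of the component of $T$ that shifts the degree by $d$ decays faster than any power of $|d|$.
Regular operators preserve smooth vectors.
They are stable under products, adjoints and inverses.

\subsection{Substitution}

Let $\h$ be the Hilbert space spanned by the boxes whose word contains one letter $S$ and otherwise only letters $X$.
Let $\h_0$ be its part of type $(0,0)$.
A box of $\h$ has \emph{bidegree} $(d,d')$ if $d$ letters precede $S$ and $d'$ follow it.
It is a sum of products $x'Sx''$ with $x',x''\in B$.
For smooth $\zeta\in\h_0$ we put
$$\rho(\zeta)(x'Sx'')=(x'Sx'')\#\zeta=x'\zeta x''.$$
By Lemma \ref{glue}, $\Vert\rho(\zeta)\Vert\leqslant(d+1)(d'+1)\Vert\zeta\Vert_2$ if $\zeta$ has bidegree $(d,d')$.
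So $\rho(\zeta)$ is regular.
We have $\rho(\zeta\#\zeta')=\rho(\zeta')\rho(\zeta)$.
For $a,b\in B_0$ we have $\rho(aSb)^*=\rho(a^*Sb^*)$ and $\Vert\rho(aSb)\Vert\leqslant\Vert a\Vert\Vert b\Vert$.

\begin{lemm}\label{khin}
For smooth $x\in\h$ we have
$$\Vert x\Vert\leqslant\sup\Vert xa\Vert_2+\sup\Vert ax\Vert_2,$$
where $a\in B$ and $\Vert a\Vert_2\leqslant1$.
Consequently $\Vert x\#\zeta\Vert\leqslant2\Vert x\Vert\Vert\rho(\zeta)\Vert$.
\end{lemm}

\begin{proof}
Take $x=\sum a_iSb_i$.
By \eqref{fock}, $\Vert\sum a_i\ell_1b_i\Vert^2=\Vert\sum b_i^*E(a_i^*a_j)b_j\Vert$, and this is the square of the first supremum.
In the same way $\Vert\sum a_i\ell_1^*b_i\Vert$ is the second supremum.
The last assertion holds because $\rho(\zeta)$ is a $B$-bimodule map.
\end{proof}

\subsection{Construction of flows}

Choose smooth elements $DX$ of type $(0,1)$ and $DS$ of type $(0,0)$, and put $DS_i=0$ for $i\geqslant2$.
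Substituting these for one letter at a time in the ordered products defines a derivation $D$ which vanishes on $G$ and commutes with $\iota$.
For a box $x$ of degree $n$, an induction on $n$ gives
\begin{equation}\label{leib}
Dx=\sum_{a=1}^n x_{<a}\,(Dx_a)\,x_{>a}.
\end{equation}
The notation means that we replace the $a$-th letter by its image, and sum over all planar contractions between the three resulting groups of letters.

From now on, the symbol $\partial$ and the word \emph{derivation} refer to such a map with $\partial X\in\h$ and $\partial S=0$.
It is \emph{real} if $\partial(x^*)=(\partial x)^*$, and its real part is $x\mapsto\frac12(\partial x+(\partial x^*)^*)$.
For smooth $\zeta\in\h_0$, the map $\partial\#\zeta:x\mapsto\partial x\#\zeta$ is again a derivation.
It is real if $\partial$ is real and $\zeta=\zeta^*$.

Rotate each word of $\partial X\bullet X^*$ until its letter $S$ comes last, erase this letter, and add up the results.
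We obtain a smooth element $\dv\partial\in B_0$, the \emph{divergence} of $\partial$.

\begin{prop}\label{flow}
Every derivation $\partial$ extends continuously to smooth elements of $B$, and
\begin{equation}\label{div}
\langle\partial x,S\rangle=\tr(x\dv\partial)\qquad(x\in B_0\text{ smooth}).
\end{equation}
Suppose that $\partial$ is real, and put $DX=\partial X$, $DS=-\dv\partial$.
Then there is a group $(\alpha_t)_{t\in\mathbb R}$ of planar automorphisms of $B[\infty]$, preserving smooth elements, such that $\frac d{dt}\alpha_t(x)=\alpha_t(Dx)$ for smooth $x$.
\end{prop}

\begin{proof}
Define $D$ by the same formulas for any $\partial$.
We first prove that $\Tr\circ D=0$.
Closing up the side strings commutes with $D$, so it is enough to take $x$ of type $(0,0)$.
In a term of degree $0$ of \eqref{leib}, a component of degree $m$ of $Dx_a$ is glued to $m+1$ consecutive letters of $x$, and the remaining letters of $x$ are contracted around it.
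Fix $m$ and sum over $a$.
By sphericality we obtain the pairing of a partial contraction of $x$ with the sum of all rotations of the degree $m+1$ part of
$$DX\bullet X^*+DS\bullet S.$$
That sum is $0$ by the definition of $\dv\partial$.
Applying $\tr\circ D=0$ to $xS$ gives \eqref{div} for boxes.
In particular, the real part of $\partial$ has divergence $\operatorname{Re}\dv\partial$.

Now let $\partial$ be real.
Then $D$ is real, hence skew-symmetric.
Write $D=\sum_dD_d$, where $D_d$ shifts the degree by $d$.
Let $v_m$ be the sum of the $2$-norms of the components of degree $m$ of $DX$ and $DS$.
A term of \eqref{leib} in which $x_{<a}$ is contracted with $x_{>a}$ lowers the degree.
So for $d\geqslant0$, Lemma \ref{glue} gives
$$\Vert D_dN^{-1}\Vert\leqslant\sum_{m>d}(m+1)v_m .$$
Since $D_{-d}=-D_d^*$, the norms $\Vert D_dN^{-1}\Vert$ decay rapidly as $|d|\to\infty$.
Hence for every integer $q\geqslant0$,
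$$\Vert N^qDx\Vert_2\leqslant C_q\Vert N^{q+1}x\Vert_2,\qquad\Vert[N^q,D]x\Vert_2\leqslant C_q\Vert N^qx\Vert_2 .$$
The first inequality gives the continuity of real derivations, and so of all derivations.

Let $D^{(n)}$ be the compression of $D$ to degrees at most $n$.
The operators $e^{tD^{(n)}}$ are unitary, and the second inequality gives
$$\Vert N^qe^{tD^{(n)}}x\Vert_2\leqslant e^{C_q|t|}\Vert N^qx\Vert_2 .$$
By Duhamel's formula and interpolation, $e^{tD^{(n)}}x$ converges in all these norms when $x$ is smooth.
The limit $\alpha_t(x)$ is a smooth solution of $\dot z=Dz$, $z(0)=x$.
Such a solution is unique by skew-symmetry.
Uniqueness shows that $\alpha_t$ is a unitary group that respects products, adjoints, $\iota$ and $G$.
So it preserves the operator norm and extends to $B[\infty]$.
\end{proof}

For smooth $a\in B_0$, let $\partial'(a)S$ and $S\partial''(a)$ be the orthogonal projections of $\partial a$ onto $L^2(B_0)S$ and $SL^2(B_0)$.
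Applying \eqref{div} to $axb$ gives Voiculescu's formula \cite{V98}:
\begin{equation}\label{adj}
\dv(\partial\#aSb)=b(\dv\partial)a-b\,\partial''(a)-\partial'(b)\,a .
\end{equation}

\section{The cup subalgebra}\label{sec2}

\subsection{The module structure of $L^2(B_0)$}\label{module}

Put $e=\delta^{-1/2}\cup$, and let $s$ be the isometry $x\mapsto x\bullet e$ of $L^2(B_0)$.
By the definition of the product, right multiplication by $h$ is
\begin{equation}\label{jacobi}
\sqrt\delta\,(s+s^*)+\delta+1-e_0,
\end{equation}
where $e_0$ is the projection onto degree $0$.
On $I=[(\sqrt\delta-1)^2,(\sqrt\delta+1)^2]$ consider the semicircle law and the Marchenko--Pastur law
$$d\nu=\frac1{2\pi\delta}\sqrt{4\delta-(t-1-\delta)^2}\,dt,\qquad d\mu=\frac\delta t\,d\nu .$$
Their orthonormal polynomials are the rescaled Chebyshev polynomials $U_k$ and the polynomials $\tilde U_k=U_k+\delta^{-1/2}U_{k-1}$.
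Let $p$ be the projection onto $\K=\ker s^*\ominus\mathbb C1$.
By \eqref{jacobi}, $e^{\bullet k}=\tilde U_k(h)$, and $x\bullet e^{\bullet k}=xU_k(h)$ for $x\in\K$.
Therefore $\A=C(I)$, the trace on $\A$ is $\mu$, and
\begin{equation}\label{right}
L^2(B_0)\ominus L^2(A)=\K\otimes L^2(\nu),\qquad xf(h)\leftrightarrow x\otimes f .
\end{equation}
We denote by $E_A$ the projection onto $L^2(A)$.

The smooth elements of $\A$ are the functions in $C^\infty(I)$.
Likewise we identify $C^\infty(I^2)$ with the smooth vectors in $\overline{\A S\A}$, by $f\otimes g\leftrightarrow f(h)Sg(h)$.
Then $\Vert\rho(\beta)\Vert\leqslant\Vert\beta\Vert_\infty$, and $\Vert\beta\Vert_2$ is the norm of $L^2(\mu\otimes\mu)$.
For any $x\in B[\infty]_0$, the rule $(f\otimes g)\#x=f(h)xg(h)$ extends to $\beta\in C^\infty(I^2)$ through its absolutely convergent Chebyshev expansion.

Let $y_0\in\Pl_4$ be the difference between two nested cups and $\delta^{-1}\cup\bullet\cup$, divided by its norm $\sqrt{\delta^2-1}$.
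It is self-adjoint and is killed by a cap at either end.
Hence $U_k(h)y_0U_r(h)=e^{\bullet k}\bullet y_0\bullet e^{\bullet r}$, and so $\langle fy_0g,y_0\rangle=\nu(f)\nu(g)$ for $f,g\in\A$.
The smooth self-adjoint element $y=\delta h^{-1/2}y_0h^{-1/2}$ thus satisfies
\begin{equation}\label{y}
E_A(y)=0,\qquad E_A(yfy)=\mu(f)\quad(f\in\A).
\end{equation}

\subsection{Derivations with prescribed divergence}

\begin{prop}\label{normal}
There is a real derivation $\partial_0$ with $\partial_0h=S$.
\end{prop}

\begin{proof}
For $\zeta\in\h_0$ write $\zeta X=r_+\zeta+r_-\zeta$.
Here $r_+\zeta=\zeta\bullet X$, and $r_-$ bends the string of the last letter to the right side (it gives $0$ if that letter is $S$).
We have $r_+^*r_+=\delta$ and $r_-^*r_-\leqslant1$.
We look for a derivation with $\partial X=(r_+-r_-)\zeta$.
Then
$$(\partial X)X^*=(r_++r_-)^*(r_+-r_-)\zeta .$$

The element $\partial(X^*)$ is $\partial X$ with its side string dragged under the box to the left.
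Let $F$ add a first and a last letter $X$, joined by a string passing under the box.
Let $J$ move the first letter to the end if it is $X$, and give $0$ otherwise.
In $X\partial(X^*)$ the term $r_+\zeta$ contributes $F\zeta+J\zeta$, and the term $r_-\zeta$ contributes $J^*\zeta+F^*\zeta$.
So $\partial h=T\zeta$, where
$$T=\delta-r_-^*r_-+(r_-^*r_+-r_+^*r_-)+(F-F^*)+(J-J^*).$$
This operator is regular and $\operatorname{Re}T\geqslant\delta-1>0$.
Hence $\zeta=T^{-1}S$ is smooth.
We take for $\partial_0$ the real part of the corresponding derivation.
\end{proof}

We call a derivation \emph{tangential} if it vanishes on $h$.
It then vanishes on $C^\infty(I)$, and by \eqref{div} its divergence is orthogonal to $\A$.
This is the only restriction.

\begin{prop}\label{solve}
Every smooth self-adjoint $\eta\in B_0$ with $E_A(\eta)=0$ is the divergence of a real tangential derivation.
\end{prop}

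\begin{proof}
For $x\in\K$ of finite degree, write the projection of $\partial_0x$ onto $\overline{B_0S\A}$ as $\sum_k(\Gamma_kx)\,S\,\tilde U_k(h)$.

Let us estimate the operators $\Gamma_k$.
Consider the contribution to \eqref{leib} of the component $T$ of $\partial_0X$ of bidegree $(d,d')$.
If the last two letters of $x$ are neither replaced nor contracted, the pairing with $e^{\bullet k}$ caps them off and gives $0$.
In all other terms at most one letter of $x$ survives to the right of $S$.
There are at most $2(d+1)(d'+1)$ such terms, whatever the degree of $x$.
Each has norm at most $\Vert T\Vert_2\Vert x\Vert_2$ by Lemma \ref{glue}.
It contributes only to the $\Gamma_k$ with $2k\leqslant d'+1$, and it changes the degree by at most $d+d'+2$.
So the norm of the component of $\Gamma_k$ that shifts the degree by $j$ decays rapidly in $k+|j|$.
In particular
$$\Gamma(t')=\sum_k\tilde U_k(t')\Gamma_k:\K\to L^2(B_0)$$
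has norm at most some constant $C$, for all $t'\in I$.

Next we choose a polynomial $K(t,t')$ such that, with $\beta=(t-t')K$,
\begin{equation}\label{kernel}
\Big|\int K(t,t')\,d\nu(t)-1\Big|+C\Vert\beta(\cdot,t')\Vert_{L^2(\nu)}\leqslant\frac12\qquad(t'\in I).
\end{equation}
To find it, take a continuous function $\chi$ with $1_{[-1/2,1/2]}\leqslant\chi\leqslant1_{[-1,1]}$, and divide $\chi((t-t')/\ep)$ by its $\nu$-integral in $t$.
This integral is at least a constant times $\ep^{3/2}$.
For the resulting kernel the first term of \eqref{kernel} is $0$, and the second is $O(\ep^{1/4})$.
We fix $\ep$ small and approximate this kernel uniformly by a polynomial.

Define a derivation by
$$\partial x=xK-Kx-\partial_0x\#\beta .$$
It is tangential because $hK-Kh=\beta$.
For $x$ of finite degree in the space \eqref{right}, let $\Phi x$ be the projection of $\partial x$ onto $\overline{\K S\A}=\K\otimes L^2(\mu)$.
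The map $\Phi$ commutes with right multiplication by $h$.
For $x\in\K$ the term $Kx$ projects to $0$, since $\A x\perp\A$.
Moreover $p(xf(h))=\nu(f)x$.
So $\Phi$ is the multiplication by the operator-valued function
$$m(t')x=\Big(\int K(t,t')\,d\nu(t)\Big)x-p\big[(\Gamma(t')x)\,\beta(h,t')\big].$$
By \eqref{right}, the map $z\mapsto p(zf(h))$ has norm $\Vert f\Vert_{L^2(\nu)}$.
Hence \eqref{kernel} gives $\Vert m(t')-1\Vert\leqslant1/2$.
The measures $\mu$ and $\nu$ are boundedly equivalent, so
$$\Phi:\K\otimes L^2(\nu)\to\K\otimes L^2(\mu)$$
is bounded and invertible.
It is regular, by the decay of the $\Gamma_k$ and the relation between $U_k$ and $\tilde U_k$.

Therefore $\zeta=(\Phi^*)^{-1}\eta$ is smooth, and $\langle\partial x,\zeta\rangle=\tr(x\eta)$ for every box $x\perp\A$ of $B_0$.
For $x\in\mathbb C[h]$ both sides vanish.
Let $\zeta^\dagger$ be the image of $\zeta$ under $aSb\mapsto a^*Sb^*$.
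Then $\langle\partial x\#\zeta^\dagger,S\rangle=\langle\partial x,\zeta\rangle$, so $\partial\#\zeta^\dagger$ has divergence $\eta$.
Its real part has the required properties.
\end{proof}

Let $\varphi:I\to[-2,2]$ be the increasing map that pushes $\mu$ forward to the standard semicircle law.
Near an endpoint, the mass that either law gives to the last interval of length $\ep$ is $\ep^{3/2}$ times a positive analytic function of $\ep$.
So $\varphi$ is a diffeomorphism of closed intervals.
The element $S_0=\varphi(h)$ is a smooth semicircular generator of $\A$.

\begin{cor}\label{rot}
There is a planar automorphism $\alpha$ of $B[\infty]$ with $\alpha(S_0)=S$.
\end{cor}

\begin{proof}
By Proposition \ref{solve} we can subtract a real tangential derivation from $\partial_0$ so as to obtain $\partial_1$ with $\partial_1h=S$ and $\dv\partial_1\in\A$.
Then $\partial_1S_0$ is the difference quotient $\varphi^{[1]}\in C^\infty(I^2)$, which is symmetric and strictly positive.
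The real derivation $\partial_2=\partial_1\#(1/\varphi^{[1]})$ satisfies $\partial_2S_0=S$.
Its divergence lies in $\A$, by \eqref{adj}.
For any polynomial $f$, formula \eqref{div} and integration by parts for the semicircle law give
$$\tr(f(S_0)\dv\partial_2)=(\tr\otimes\tr)(f^{[1]}(S_0\otimes1,1\otimes S_0))=\tr(f(S_0)S_0).$$
So $\dv\partial_2=S_0$.
The flow of $\partial_2$ thus has $DS_0=S$ and $DS=-S_0$, and we take $\alpha=\alpha_{\pi/2}$.
\end{proof}

\subsection{Small derivations}

For $x\in B_0$ put $x_1=\rho(xS)$ and $x_2=\rho(Sx)$.
These are commuting actions on $\h$, the first of which reverses products.
Let $s_1$ and $s_2$ be the isometries that insert $e$ just before and just after $S$.
For an integer $R$ put
$$\Lambda_i=s_i^Rs_i^{*R},\qquad\Pi_i=1-\Lambda_i .$$
Thus $\Lambda_i$ selects the words with at least $R$ cups next to $S$ on side $i$.
We omit the index in statements that hold on either side.

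Put $u=e^{i\lambda h}$ and $c=y\Lambda$.
We write $T\approx T'$ if $\lim_{R\to\infty}\limsup_{\lambda\to\infty}\Vert T-T'\Vert=0$.
Finally, put $Y(n,n')=(u^nc)_1(u^{n'}c)_2$.

\begin{lemm}\label{runs}
For $f\in\A$ and every integer $n\neq0$ we have
\begin{equation}\label{pp}
\Pi fu^n\Pi\approx0,\qquad c\approx\Pi c,\qquad c^*fc\approx\mu(f)\Lambda .
\end{equation}
For smooth $Z\in\h_0$ and nonzero integers $n,n',r,r'$ we have
\begin{equation}\label{orth}
Y(n,n')^*\rho(Z)Y(r,r')\approx\delta_{nr}\delta_{n'r'}\langle Z,S\rangle\Lambda_1\Lambda_2 .
\end{equation}
\end{lemm}

\begin{proof}
As in \eqref{jacobi}, $\h$ is a direct sum of copies of $\ell^2(\mathbb N)$, on which $h$ acts as the Jacobi matrix of $\mu$ or of $\nu$.
The projection $\Pi$ selects the first $R$ basis vectors of each copy.
So the first relation is the Riemann--Lebesgue lemma.

Let $x\in B_0$ be a box of degree $d$ orthogonal to $\A$, and let $R>d$.
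The operator $s^{*R}xs^R$ is a sum of $d+1$ diagrams in which $x$ sits between a row of cups and a row of caps.
If $d$ is even, each diagram contains the closed component $\langle x,\cup^{\bullet d/2}\rangle=0$.
If $d$ is odd, the cups and caps are staggered and form a zigzag, so increasing $R$ by $1$ multiplies the operator by $\delta^{-1}$.
In both cases $\Lambda x\Lambda\approx0$.
By density and \eqref{y}, the other two relations of \eqref{pp} follow.

The same argument, applied on both sides of $S$, gives $\Lambda_1\Lambda_2\rho(Z)\Lambda_1\Lambda_2\approx0$ when $Z\perp\A S\A$.
Since $u^nc\approx\Lambda u^nc$ by \eqref{pp}, it remains to prove \eqref{orth} for $Z\in C^\infty(I^2)$.
By uniform approximation we may take $Z=f\otimes g$.
This case follows from $c^*fu^{r-n}c\approx\delta_{nr}\mu(f)\Lambda$, which is a consequence of \eqref{pp}.
\end{proof}

The projections $P_n=u^n\Pi u^{-n}$, $n\in\mathbb Z$, satisfy $P_nP_{n'}\approx0$ for $n\neq n'$.
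Consider a product of operators on one side,
$$\omega=u^{n_0}yu^{n_1}\cdots yu^{n_r},\qquad r\geqslant1,\quad n_i\neq0 .$$
Let $\omega^+$ and $\omega^-$ be obtained by replacing every $y$ by $c$ and by $c^*$ respectively.
Put $\omega^0=P_{n_0}\omega P_{-n_r}$.
Using \eqref{pp} from right to left, we get $\omega(1-P_{-n_r})\approx\omega^+$.
Together with the same relation for $\omega^*$, this gives
\begin{equation}\label{split}
\begin{gathered}
\omega\approx\omega^++\omega^-+\omega^0,\qquad\omega^+\approx P_{n_0}\omega^+,\qquad\omega^-\approx\omega^-P_{-n_r},\\
(\omega^+)^*\omega^+\approx1-P_{-n_r}.
\end{gathered}
\end{equation}

\begin{prop}\label{small}
There is a constant $C_0$ with the following property.
For every smooth $\beta:I^2\to[0,1]$ and every $\ep>0$, there are a real tangential derivation $\partial$ and a smooth self-adjoint $\xi\in B_0$ such that
$$\Vert\partial X\Vert<\ep,\qquad\Vert\dv\partial-\xi\Vert<\ep,\qquad\Vert\rho(\beta\#(\partial\xi-S)\#\beta)\Vert\leqslant C_0\Vert\beta\Vert_2+\ep .$$
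\end{prop}

\begin{proof}
Proposition \ref{solve} gives a real tangential derivation $\partial_*$ with divergence $y$.
Put $Z=\partial_*y$, so that $\langle Z,S\rangle=\tr(y^2)=1$.

Fix an odd integer $m\geqslant3$ and an integer $\kappa\geqslant1$.
Choose distinct integers $n(j,i)$, for $1\leqslant j\leqslant\kappa$ and $0\leqslant i\leqslant m$, with $n(j,m-i)=-n(j,i)$.
They are nonzero.
The words
$$w_j=u^{n(j,0)}yu^{n(j,1)}\cdots yu^{n(j,m)}$$
are self-adjoint.
Write $w_j=a_{j,i}\,y\,b_{j,i}$ by cutting at the $i$-th occurrence of $y$.
Then $b_{j,i}=a_{j,m+1-i}^*$.
Define
\begin{gather*}
\xi=\kappa^{-1/2}\sum_jw_j,\qquad\Xi_i=\kappa^{-1/2}\sum_ja_{j,i}Sb_{j,i},\qquad\Xi=\sum_{i=1}^m\Xi_i,\\
\zeta=m^{-1}\kappa^{-1/2}\sum_{j,i}b_{j,i}Sa_{j,i}=m^{-1}\kappa^{-1/2}\sum_{j,i}a_{j,i}^*Sb_{j,i}^*,\qquad\partial=\partial_*\#\zeta .
\end{gather*}
Since $\zeta=\zeta^*$, the derivation $\partial$ is real and tangential.
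We have $\partial_*\xi=\Xi\#Z$ because $\partial_*u=0$.
With $\Omega=m^{-1/2}\rho(\Xi)$, this gives
\begin{equation}\label{omega}
\rho(\zeta)=m^{-1/2}\Omega^*,\qquad\rho(\partial\xi)=\Omega^*\rho(Z)\Omega .
\end{equation}

\emph{The divergence.}
We claim that $\Vert\dv\partial-\xi\Vert\to0$ as $\lambda\to\infty$.
By \eqref{adj} it is enough to show that $\partial_*'(a_{j,i})$ and $\partial_*''(b_{j,i})$ tend to $0$ in norm, and by symmetry we treat the first.
It is a finite sum of terms $a_{j,i'}z$, where $zS$ is the projection of $Z\omega$ onto $L^2(B_0)S$ and $\omega=u^{n(j,i')}y\cdots u^{n(j,i-1)}$.
By \eqref{pp} and \eqref{split}, $\Pi\omega\Pi\approx0$.
Applying this to the vector $S$, we see that every homogeneous component $\omega^{(d')}$ of $\omega$ tends to $0$ in $L^2$.
If $Z^{(d,d')}$ is the component of $Z$ of bidegree $(d,d')$, Lemma \ref{glue} and \eqref{haag} give
$$\Vert z\Vert\leqslant\sum_{d,d'}(d+1)\Vert Z^{(d,d')}\Vert_2\Vert\omega^{(d')}\Vert_2 .$$
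This tends to $0$ by dominated convergence.

\emph{The structure of $\Omega$.}
For the rest of the proof, $\simeq$ and $\lesssim$ allow an error that tends to $0$ in norm when $\lambda$, then $R$, then $\kappa$ tend to infinity, with $m$ fixed.
We have
$$\rho(\Xi_i)=\kappa^{-1/2}\sum_j\big(u^{n(j,i-1)}y\cdots yu^{n(j,0)}\big)_1\big(u^{n(j,i)}y\cdots yu^{n(j,m)}\big)_2 .$$
For $1<i<m$, expand both factors by \eqref{split}.
Apart from the terms $(+,+)$ and $(-,-)$, each of the nine terms has almost orthogonal ranges and almost orthogonal supports as $j$ varies.
Its sum over $j$ is therefore bounded independently of $\kappa$.
Hence $\rho(\Xi_i)\simeq V_i+W_i^*$, where
\begin{align*}
V_i&=\kappa^{-1/2}\sum_j\big(u^{n(j,i-1)}c\cdots cu^{n(j,0)}\big)_1\big(u^{n(j,i)}c\cdots cu^{n(j,m)}\big)_2,\\
W_i&=\kappa^{-1/2}\sum_j\big(u^{-n(j,0)}c\cdots cu^{-n(j,i-1)}\big)_1\big(u^{-n(j,m)}c\cdots cu^{-n(j,i)}\big)_2 .
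\end{align*}
For $i=1$ and $i=m$ one factor is unitary, and expanding the other gives $\Vert\rho(\Xi_i)\Vert\lesssim2$.
Put $V=\sum_{1<i<m}V_i$ and $W=\sum_{1<i<m}W_i$.
Then
\begin{equation}\label{decomp}
\Vert\Omega-m^{-1/2}(V+W^*)\Vert\lesssim4m^{-1/2}.
\end{equation}

The $j$-th summand of $V_i$ begins with $Y(n(j,i-1),n(j,i))$, and these pairs of integers are all different.
By \eqref{orth} and \eqref{split},
$$V_i^*\rho(Z)V_{i'}\approx\delta_{ii'}\kappa^{-1}\sum_j(1-P_{-n(j,0)})_1(1-P_{-n(j,m)})_2\simeq\delta_{ii'}.$$
The same holds with $S$ in place of $Z$.
Thus
\begin{equation}\label{V}
V^*\rho(Z)V\simeq m-2,\qquad\Vert V\Vert\lesssim\sqrt m .
\end{equation}

The $j$-th summand of $W_i$ begins with $Y(-n(j,0),-n(j,m))$.
So in $W_i^*W_{i'}$ only equal indices $j$ contribute, and $\Vert W_i\Vert\lesssim1$.
Let $i'\geqslant i+2$.
By \eqref{split}, the factor on side $1$ of the $j$-th term of $W_i^*W_{i'}$ is approximately $cu^{-n(j,i)}c\cdots$, with at least two letters $c$.
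These operators have almost orthogonal ranges as $j$ varies, by \eqref{pp}.
So the $\kappa$ terms add up in norm to at most $\kappa^{1/2}$, which is multiplied by $\kappa^{-1}$, and $W_i^*W_{i'}\simeq0$.
Hence $\Vert W\Vert^2\lesssim3m$.
Moreover \eqref{orth} gives $W^*\rho(\beta^2)W\approx\Vert\beta\Vert_2^2\,W^*W$.
Therefore
\begin{equation}\label{W}
\Vert W\Vert\lesssim\sqrt{3m},\qquad\Vert W^*\rho(\beta)\Vert\lesssim\sqrt{3m}\,\Vert\beta\Vert_2 .
\end{equation}

\emph{Conclusion.}
By \eqref{decomp}--\eqref{W}, $\Vert\Omega\Vert\lesssim3$ for large $m$.
Lemma \ref{khin} and \eqref{omega} then give $\Vert\partial X\Vert\lesssim6m^{-1/2}\Vert\partial_*X\Vert$.
The same three estimates give
$$\Vert\rho(\beta)(\Omega^*\rho(Z)\Omega-1)\rho(\beta)\Vert\lesssim\Vert\rho(Z)\Vert\big(2\sqrt3\Vert\beta\Vert_2+3\Vert\beta\Vert_2^2\big)+O(m^{-1/2}),$$
where the last constant depends only on $Z$.
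We take $C_0=7\Vert\rho(Z)\Vert$, and choose $m$, $\kappa$, $R$ and $\lambda$ large, in this order.
\end{proof}

\subsection{Absorption relative to the cup}

\begin{prop}\label{approx}
For every $\ep>0$ there is a planar automorphism $\theta$ of $B[\infty]$ which fixes $h$ and the $S_i$ with $i\geqslant2$, and satisfies
$$\Vert\theta(X)-X\Vert<\ep,\qquad\dist(\theta(S),B_0)<\ep .$$
\end{prop}

\begin{proof}
Cut $I$ into consecutive intervals $I_1,\dots,I_L$ of $\mu$-measure $1/L$, with spectral projections $p_a=1_{I_a}(h)$.
Fix a pair $(a,b)$.
Say that $(a',b')$ is \emph{near} $(a,b)$ if each of its coordinates is within $1$ of that of $(a,b)$, or each is within $1$ of that of $(b,a)$.
Choose smooth symmetric functions $\beta,\tilde\beta:I^2\to[0,1]$ such that $\beta=1$ on $I_a\times I_b$, $\tilde\beta=1$ on the support of $\beta$, and $\tilde\beta=0$ on $I_{a'}\times I_{b'}$ unless $(a',b')$ is near $(a,b)$.
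Then $\Vert\tilde\beta\Vert_2=O(L^{-1})$.
By Lemma \ref{khin}, a smooth function bounded by $1$ and supported in the support of $\beta$ has operator norm $O(L^{-1/2})$ as an element of $\h_0$.
Here and below the constants do not depend on $L$, $a$ or $b$.

We first absorb one block.
Let $\gamma\in C^\infty(I^2)$ with $|\gamma|\leqslant1$.
We claim that there are planar automorphisms $\theta$, fixing $h$ and the $S_i$ with $i\geqslant2$, and moving $X$ arbitrarily little, such that
\begin{equation}\label{block}
\theta(\gamma\#S)=\gamma\cos(\tfrac\pi2\beta)\#S+x+z,\qquad x\in B_0,\quad\Vert z\Vert=O(L^{-3/2}),
\end{equation}
and $p_{a'}zp_{b'}=0$ unless $(a',b')$ is near $(a,b)$.

Apply Proposition \ref{small} to $\tilde\beta$ and a small $\ep'$, and let $\alpha_t$ be the flow of $\partial\#\beta$.
It fixes $h$, and $\theta=\alpha_{\pi/2}$ moves $X$ by at most $\pi\ep'$, by Lemma \ref{khin}.
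By \eqref{adj}, its generator satisfies $DS=-\beta\#\dv\partial$ and $D\xi=\partial\xi\#\beta$.
Put
$$f_t=\gamma\cos((\tfrac\pi2-t)\beta),\qquad g_t=\gamma\sin((\tfrac\pi2-t)\beta).$$
Then
$$\frac d{dt}\alpha_t(f_t\#S-g_t\#\xi)=\alpha_t\big(f_t\beta\#(\xi-\dv\partial)-g_t\#(\partial\xi-S)\#\beta\big).$$
We integrate from $0$ to $\pi/2$, set $x=-g_0\#\xi$, and let $z$ be the integral of the right side.
It has the stated support because $\alpha_t$ fixes $h$.
The first term on the right tends to $0$ with $\ep'$.
The second is the image under $\alpha_t$ of
$$-g_t\#\big(\tilde\beta\#(\partial\xi-S)\#\tilde\beta\big)\#\beta .$$
By Lemma \ref{khin} its norm is at most $2\Vert g_t\#S\Vert(C_0\Vert\tilde\beta\Vert_2+\ep')$.
For $\ep'$ small this proves \eqref{block}.

Now apply the claim successively to all the pairs $(a,b)$.
We start with $\gamma=1$, and replace $\gamma$ by $\gamma\cos(\frac\pi2\beta)$ after each step.
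At the end $\gamma=0$.
At each step we choose the new automorphism so close to the identity on $X$ that it moves the element of $B_0$ collected so far by as little as we wish.
The later automorphisms preserve the norm and the support of each earlier error $z$.
So the composition $\theta$ moves $X$ by less than $\ep$, and
$$\dist(\theta(S),B_0)<\Vert z_{\rm tot}\Vert+\ep/2,$$
where $z_{\rm tot}$ is the sum of the transported errors.
At most $18$ errors contribute to a given block $p_az_{\rm tot}p_b$, so each block has norm $O(L^{-3/2})$.
There are $L\times L$ blocks, hence $\Vert z_{\rm tot}\Vert=O(L^{-1/2})$.
It suffices to take $L$ large.
\end{proof}

The passage from approximation to isomorphism follows the pattern of \cite{OAI,Sh26}.

\begin{cor}\label{absorb}
For $r=0$ and $r=1$ there is a planar isomorphism $\Theta_r:B[r]\to B[\infty]$ which fixes $h$, and which also fixes $S$ when $r=1$.
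\end{cor}

\begin{proof}
Call a planar automorphism of $B[\infty]$ \emph{admissible} if it fixes $h$ and the $S_i$ with $i\leqslant r$.
Proposition \ref{approx} holds for any $S_i$ in place of $S$.
Apply it to $S_{r+1},\dots,S_n$ in turn, each time moving $X$ so little that the previous approximations persist.
It follows that for any finite set $\mathcal F\subset B[\infty]$ there are admissible automorphisms which move $X$ arbitrarily little and bring $\mathcal F$ arbitrarily close to $B[r]$.

We construct admissible automorphisms $\sigma_n$, starting from $\sigma_0=\mathrm{id}$.
Put $\sigma_{n}=\sigma_{n-1}\theta_n^{-1}$, where $\theta_n$ is admissible and brings the elements $\sigma_{n-1}^{-1}(a)$, for $a\in\{X,S_1,\dots,S_n\}$, within $2^{-n}$ of $B[r]$.
This gives elements $b_{a,n}\in B[r]$ with $\Vert a-\sigma_n(b_{a,n})\Vert<2^{-n}$.
We also require $\theta_n$ to move $X$, and the finitely many $b_{a,n'}$ with $n'<n$, by less than $2^{-n}$.
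Then $\sigma_n$ converges pointwise on $B[r]$ to a planar homomorphism $\Theta_r$, and $\Vert a-\Theta_r(b_{a,n})\Vert<2^{1-n}$.
The range of $\Theta_r$ is closed and stable under $\iota$, and it contains $G$, $X$ and all the $S_i$.
So $\Theta_r$ is onto.
\end{proof}

\begin{theo}\label{tower}
There is a planar isomorphism $\Psi:B\to B[1]$ with $\Psi(\varphi(h))=S$.
It can be chosen so that $\Psi(X)$ is a norm limit of combinations of Temperley--Lieb boxes and depends only on $\delta$.
In particular, assertions {\rm(1)} and {\rm(2)} of Theorem \ref{main} hold.
\end{theo}

\begin{proof}
By Corollaries \ref{rot} and \ref{absorb}, the map $\Psi=\Theta_1^{-1}\circ\alpha\circ\Theta_0$ is a planar isomorphism that sends $\varphi(h)$ to $S$.
It restricts to an isomorphism of towers because it fixes $G$ and commutes with $\iota$.

Let $TL\subset\Pl$ be spanned by the tangles without inner disks.
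It is an unshaded planar algebra, and by positivity it is determined by $\delta$.
The inclusion preserves the trace, so it is isometric on the C*-algebras.
We make all the choices above once, for $TL$.
Each derivation of $TL$ extends to $\Pl$ with the same value on $X$ and the same divergence.
By uniqueness, its flow for $\Pl$ extends its flow for $TL$.
The convergence and the surjectivity in Corollary \ref{absorb} are tested on $X$ and the $S_i$, which belong to the algebra of $TL$.
So $\alpha$, $\Theta_0$ and $\Theta_1$ extend to planar isomorphisms for $\Pl$, and $\Psi(X)$ is the element found for $TL$.
A morphism of planar algebras fixes this element, so it intertwines the maps $\Psi$.
\end{proof}

\section{Appendix}

\subsection{Free product decomposition of the tower}

\begin{proof}[Proof of Theorem \ref{main}{\rm(3)}]
The planar isomorphism $\alpha\circ\Theta_0:B\to B[\infty]$ carries $\A$ onto $C^*(1,S_1)$.
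So it is enough to find the complement of $\Pl_{2k}\otimes C^*(1,S_1)$ in $B[\infty]_k$.

The algebra $G$ is the closure of an increasing union of finite dimensional corners.
It is therefore a direct sum of algebras of compact operators.
Let $z$ be the central support of $1_k$ in its multiplier algebra.
The operators $\ell_i$ commute with $G$, and \eqref{fock} gives $(z\ell_i)^*x(1-z)\ell_j=0$ for $x\in B$.
Hence $B$, the family $(zS_i)_i$ and the family $((1-z)S_i)_i$ are free over $G$ \cite{Sh99}.
Let $\mathcal R$ be the corner at $1_k$ of the C*-algebra generated by $B$ and the elements $(1-z)1_nS_i$.

For each $n$ we can write $z1_n=\sum_jd_jd_j^*$, with finitely many boxes $d_j$ of degree $0$ and type $(n,k)$.
Then $z1_nS_i=\sum_jd_jS_id_j^*$.
It follows that $B[\infty]_k$ is generated by $\mathcal R$ and the elements $1_kS_i$.
These are free over $1_kG1_k=\Pl_{2k}$, and $E$ is faithful.
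So
$$B[\infty]_k=\big(\Pl_{2k}\otimes C^*(1,S_1,S_2,\dots)\big)*_{\Pl_{2k}}\mathcal R .$$
Let $Q$ be generated by $\mathcal R$ and the $1_kS_i$ with $i\geqslant2$.
Then
$$B[\infty]_k=(\Pl_{2k}\otimes C^*(1,S_1))*_{\Pl_{2k}}Q .$$
Shifting the indices of the $S_i$ shows that $Q\cong B[\infty]_k\cong B_k$.
We take for $Q_k$ the preimage of $Q$.
All the maps preserve the trace, so the decomposition passes to the weak closures.
\end{proof}

\subsection{Maximal abelian subalgebras}

A freely complemented diffuse amenable subalgebra is maximal amenable \cite{Po}.
So Theorem \ref{main} makes $A\subset M_\Pl$ a maximal amenable MASA for every unshaded planar algebra.
It also shows that the cup remembers nothing about $\Pl$ beyond the ambient algebra.

\begin{cor}
The inclusion $\A\subset B_0$ is isomorphic to $C^*(1,S)\subset C^*(1,S)*B_0$.
Hence two unshaded planar algebras with isomorphic tracial C*-algebras $B_0$ have isomorphic cup inclusions.
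The same holds for $A\subset M_\Pl$.
\end{cor}

\begin{proof}
This is Theorem \ref{main}(3) for $k=0$, since $\A$ is generated by the semicircular element $\varphi(h)$.
\end{proof}

\begin{cor}
Let $X_1,\dots,X_l$ be a free semicircular family with $l\geqslant2$, and let $\mathcal S_l$ be the unital C*-algebra that it generates.
There is an $O(l)$-equivariant isomorphism $\mathcal S_l\to\mathcal S_l*C^*(1,S)$, with trivial action on $S$, that sends $\varphi(\sum_iX_i^2)$ to $S$.
If $l\geqslant3$, an automorphism of $\mathcal S_l$ sends $\varphi(\sum_iX_i^2)$ to $X_1$.
\end{cor}

\begin{proof}
For the planar algebra of polynomials in $l$ variables we have $\delta=l$, $B_0=\mathcal S_l$ and $B[1]_0=\mathcal S_l*C^*(1,S)$.
The group $O(l)$ acts by automorphisms of this planar algebra, so the first assertion follows from Theorem \ref{tower}.
For $l\geqslant3$, compose with an isomorphism $\mathcal S_l\to C^*(1,X_2,\dots,X_l)$ on the first free factor, and send $S$ to $X_1$.
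Such an isomorphism is given by \cite{Sh26}, or by the first assertion for $l-1$.
\end{proof}

\begin{rem}
We have not treated the radial subalgebra of the reduced C*-algebra of a free group.
Its weak closure is freely complemented by \cite{Sh26}.
It would be interesting to know whether the arguments of section \ref{sec2} give a complement in norm there too.
\end{rem}

\end{document}
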